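\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title{On random irregular subgraphs and total weight choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each vertex of a graph have a list of $k$ real weights, and each edge a list of two. The graph is $(k,2)$-choosable if weights can always be chosen from the lists so that adjacent vertices have different total weights. Wong and Zhu conjectured that some constant $k$ works for all graphs, and proved a bound that is linear in the maximum degree $\Delta$. Using the irregular random subgraph model, we prove that $k=(\log\Delta)^{O(1)}$ suffices for every graph.
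\end{abstract}

\section{Introduction}

Given real weights on the vertices and edges of a graph $G$, the \emph{sum} at a vertex is its own weight plus the weights of its edges. We say that $G$ is \emph{$(k,k')$-choosable} if, from any lists of $k$ reals on the vertices and $k'$ reals on the edges, one can choose weights so that adjacent vertices have different sums. When $k'=2$, choosing the edge weights amounts to choosing a spanning subgraph, which has to be locally irregular in a weighted sense. Every graph on $n\ge2$ vertices repeats a degree, so $K_n$ is not $(1,2)$-choosable. Wong and Zhu, and independently Przyby{\l}o and Wo\'zniak, conjectured that a second option at each vertex is always enough.

\begin{conjecture}[\cite{PW,WZ1}]\label{conj:22}
Every graph is $(2,2)$-choosable.
\end{conjecture}

Wong and Zhu also posed the following weaker form.

\begin{conjecture}[\cite{WZ1}]\label{conj:k2}
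There is a constant $k$ such that every graph is $(k,2)$-choosable.
\end{conjecture}

Much is known when each edge has at least three options. Keusch \cite{Ke} proved the 1-2-3 conjecture, and Wong and Zhu \cite{WZ2} showed that every graph is $(2,3)$-choosable. For graphs with no isolated edge, Zhu \cite{Zh} proved $(1,5)$-choosability, and a recent preprint \cite{L123} proves $(1,3)$-choosability. With two options per edge, Deng and Qiu \cite{DQ} proved Conjecture~\ref{conj:22} when the two entries of every list differ by the same amount. For arbitrary lists, the best general bound we know of in the literature is that of Wong and Zhu \cite{WZ3}: $G$ is $(\lceil \operatorname{mad}(G)/2\rceil+1,2)$-choosable, where $\operatorname{mad}$ is the maximum average degree.

A natural source of irregularity is the \emph{irregular random subgraph} $H$ of Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}. The vertices receive independent uniform \emph{labels} $x(v)\in[0,1]$, and $H$ consists of the edges $uv$ with $x(u)+x(v)\ge1$. A vertex of degree $d$ in $G$ is then equally likely to have each of the degrees $0,\dots,d$ in $H$. Alon and Wei \cite{AW} and Fox, Luo and Pham \cite{FLP} studied the concentration of the degree counts of $H$ for regular $G$, and Hou, Hu and Wang \cite{HHW} recently found the sharp bound.

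In this paper we prove an upper tail estimate for this model that allows arbitrary degrees and arbitrary edge weights, and use it to obtain the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph with maximum degree at most $\Delta$, where $\Delta\ge3$, is $(\lceil(\log\Delta)^C\rceil,2)$-choosable.
\end{theorem}

Thus Conjecture~\ref{conj:k2} holds up to a polylogarithmic factor. Both conjectures remain open, and we make no attempt to optimize $C$.

Once $H$ fixes the edge weights, what remains is a list coloring problem. If the lists have size $k$ and $G$ is regular, each color in a list appears in at most about $k$ neighboring lists. This is exactly the borderline of the theorem of Reed and Sudakov \cite{RS}, so a little extra room is needed. We find it everywhere except in near-cliques in which almost all edge lists have the same difference. There we abandon $H$, prescribe the sums, and realize them with Tutte's factor theorem. Separating near-cliques from the rest, and giving nonadjacent pairs in them a common color, are ideas from the work of Molloy and Reed \cite{MR}. Letting their vertices sample a few colors in advance comes from palette sparsification \cite{ACK}.

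The estimates for $H$ are in Section~\ref{sec:anti}. Section~\ref{sec:process} describes the coloring process and proves Theorem~\ref{thm:main}, apart from the treatment of near-cliques, which is in Section~\ref{sec:clusters}.

\section{The anticoncentration argument}\label{sec:anti}

By increasing $C$ we may assume that $\Delta$ is large, and asymptotic notation refers to $\Delta\to\infty$. Let $\ell=\lceil\log\Delta\rceil$, and define the parameters
\[
1/\ell,\ \gamma,\ \omega,\ \beta,\ \xi,\ \eta,\ 1/P,\ \zeta,\ \eps,\ \delta,\ 1/k,\ 1/k_0
\]
by letting each be the $10^4$th power of the one before it. Put $K=1/\eps$. We will show that vertex lists of size $k_0$ suffice. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $\exp(-\Omega(\ell^2))$. We use union bounds over $\Delta^{O(1)}$ such events without comment.

After translating the vertex lists, each edge $e$ has list $\{0,w_e\}$, where $w_e>0$ is its \emph{span}. For each vertex $v$, fix a set $E_v$ of edges at $v$. For $x\in[0,1]$ and $A\subseteq\RR$, put
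\[
y_v(x)=\sum_{uv\in E_v}w_{uv}\,\II(x(u)+x\ge1),\qquad y_v=y_v(x(v)),
\]
and let $p_v(A)$ be the measure of $\{x\in[0,1]:y_v(x)\in A\}$. The variables $y_v$ can be strongly dependent. The following key lemma shows that, for upper tails, they behave as if they were independent.

\begin{lemma}\label{lem:tail}
Let $X$ be a set of $\Delta^{O(1)}$ vertices. For $v\in X$, let $q_v\ge0$ and $B_v\subseteq\RR$, where either all the $B_v$ have size $\Delta^{O(1)}$ or all equal $\ZZ$. Let $g_v\in[0,1]$ be random variables independent of each other and of the labels. Then w.v.h.p., for all $c\in\RR$,
\[
\sum_{v\in X}g_v\,\II\big(y_v\in c+B_v,\ p_v(c+B_v)\le q_v\big)\le(1+\delta)\sum_{v\in X}q_v\EE g_v+\delta^{-2}.
\]
\end{lemma}

Say that a label $x$ \emph{arrives} at time $\min(x,1-x)$. Ignoring ties, an edge lies in $H$ exactly when the first of its two labels to arrive exceeds $1/2$. This is the usual sequential construction of a threshold graph. In particular, $y_v(x)$ is determined by the history before $x$ arrives, that is, by which other vertices have arrived and with what labels. Call a random set $S_v\subseteq[0,1]$ \emph{predictable} if this history determines whether $x\in S_v$.

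\begin{claim}\label{cl:product}
If each $S_v$, $v\in X$, is predictable and always has measure at most $q_v$, then the probability that $x(v)\in S_v$ for all $v\in X$ is at most $\prod_{v\in X}q_v$.
\end{claim}

\begin{proof}
Fix the labels outside $X$. Consider a history up to time $t$ in which the vertices of $X'\subseteq X$ have not arrived. For $v\in X'$, let $q_v(t)\ge0$ be $q_v$ minus the measure of the points of $S_v$ arriving by time $t$. We show by induction on $|X'|$ that the tuples $(x(v))_{v\in X'}$ which arrive after $t$ and satisfy $x(v)\in S_v$ have volume at most $\prod_{v\in X'}q_v(t)$. For $s>t$, define $q_v(s)$ by assuming that no vertex of $X'$ arrives before $s$. Splitting according to the first arrival, the volume is at most
\[
\sum_{v\in X'}\int_t^{1/2}(-q_v'(s))\prod_{u\in X'\setminus\{v\}}q_u(s)\,ds\le\prod_{v\in X'}q_v(t).
\]
The claim is the case $t=0$.
\end{proof}

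\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $u\in X$ and $b\in B_u$, taking only $b=0$ if $B_u=\ZZ$. For $v\ne u$, consider the points $x$ that arrive after $x(u)$ and satisfy $y_v(x)\in y_u-b+B_v$, where $y_u$ is computed with $x(v)=x$. Let $S_v$ be this set, cut off in order of arrival once its measure reaches $q_v$. It is predictable. Expanding the product and using Claim~\ref{cl:product} on each term gives
\[
\EE\prod_{v\ne u}\Big(1+(e^{\delta g_v}-1)\II(x(v)\in S_v)\Big)\le\exp\Big(\delta(1+\delta)\sum_vq_v\EE g_v\Big).
\]
So w.v.h.p.\ $\sum_{v\ne u}g_v\II(x(v)\in S_v)\le(1+\delta)\sum_vq_v\EE g_v+\ell^2/\delta$ for all $u$ and $b$. Given $c$, let $u$ be the first to arrive among the vertices counted in the lemma. Then $c=y_u-b$ for some $b\in B_u$, and every other counted vertex satisfies $x(v)\in S_v$.
\end{proof}

The next lemma supplies the numbers $q_v$.

\begin{lemma}\label{lem:one}
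Let $d=|E_v|$ and let $A\subseteq\RR$ be fixed. The following hold w.v.h.p.
\begin{enumerate}
\item[(a)] If $k\le|A|\le\Delta^{O(1)}$, then $p_v(c+A)\le(1+\delta)|A|/d$ for all $c$.
\item[(b)] If $|A|=k$, $d\ge k_0$, and no span occurs on more than $(1-\eps^3)d$ edges of $E_v$, then $p_v(c+A)\le(1-3\eps^4)k/d$ for all $c$.
\item[(c)] If at least $k$ edges of $E_v$ have non-integer span, then $p_v(c+\ZZ)\le4/5$ for all $c$.
\item[(d)] If $r=\sum_{e\in E_v}\min(w_e,K)\ge k^2$, then $p_v(I)\le a/r+4\delta$ for all intervals $I$ of any length $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $1-x(u)$ with $uv\in E_v$ cut $[0,1]$ into $d+1$ gaps. On these, $y_v(\cdot)$ takes values $Y_0<\dots<Y_d$, the partial sums of the spans in a uniformly random order. The gap lengths are independent of this order, and are distributed as independent exponential variables divided by their sum. So any $j$ gaps determined by the order have total length at most $(1+\delta)\max(j,k/2)/d$ w.v.h.p. Only $(d+1)|A|$ translates of $A$ contain some $Y_i$, and (a) follows.

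For (b), it suffices to show that no translate contains more than $(1-\eps^3/40)k$ partial sums. Fix $i$ and $a\in A$, and consider $A'=A-a+Y_i$, where we may assume that $Y_i$ is the first partial sum in $A'$. Call $j$ a \emph{corner} if the $j$th and $(j+1)$th spans differ. Reveal the spans in order. W.v.h.p., while at least $\sqrt k$ edges remain, no span occurs on more than a $1-\eps^3/2$ fraction of them. During this period, each $j>i$ with $Y_j\in A'$ is a corner with conditional probability at least $\eps^3/2$. Hence w.v.h.p., if $A'$ contains $k/2$ partial sums, there are $\eps^3k/16$ corners $j>i$ of the same parity with $Y_j\in A'$.

Now fix a parity, and condition on everything except the relative order of the $j$th and $(j+1)$th edges for the $j>i$ of that parity. At each corner, $Y_j$ independently takes one of two values in $(Y_{j-1},Y_{j+1})$. If one of them lies in $A'$, then with probability at least $1/2$ a point of $A'$ in this interval is missed. If there are $\eps^3k/16$ such corners, then w.v.h.p.\ at least $\eps^3k/40$ points are missed. This proves (b).

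For (c), use only the points $1-x(u)$ coming from non-integer spans to cut $[0,1]$. The value of $y_v(\cdot)$ modulo $1$ is constant on each piece and differs on adjacent pieces. Group the pieces into consecutive pairs. The minimum of two standard exponential variables has mean $1/2$, so w.v.h.p.\ the shorter pieces of the pairs have total length at least $1/5$.

For (d), Hoeffding's inequality shows that w.v.h.p.\ $y_v(\cdot)$ increases by at least $(|J|-\delta)r$ across every interval $J\subseteq[0,1]$ whose endpoints are multiples of $\delta$. Apply this inside the preimage of $I$.
\end{proof}

\section{Proper weightings via a random coloring process}\label{sec:process}

A vertex of degree less than $k_0$ can be deleted, with its edges given weight $0$ and its own weight chosen last. So we assume that every degree $d_v$ is at least $k_0$. We refer to possible sums as \emph{colors}.

\subsection{Clusters and the schedule}

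A \emph{seed} is a nonempty vertex set $Q_0$, together with a positive number called its \emph{unit}, such that each $v\in Q_0$ satisfies $|N(v)\triangle Q_0|\le\eps|Q_0|$ and lies on at most $\eps|Q_0|$ edges whose span is not the unit. Fix a maximal family of disjoint seeds. A vertex $u\notin Q_0$ is \emph{exceptional} for $Q_0$ if it has at least $(1-\omega)|Q_0|$ neighbors in $Q_0$, degree at most $(1+\gamma)|Q_0|$, and at most $\gamma|Q_0|$ non-unit edges to $Q_0$. A seed together with its exceptional vertices is a \emph{cluster} $Q$. Each vertex of $Q$ has most of its neighbors in $Q_0$, so the clusters are disjoint. The remaining vertices form the \emph{core}.

Each core vertex $v$ will be colored at a random time of order about $1/d_v$. We now define a function $a_v(t)$ that will be, up to a small error, a lower bound on the fraction of its list still available at time $t$. Call $v$ \emph{uniform} if some span occurs on more than $(1-\eps^3)d_v$ of its edges. For core vertices put
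\[
(\rho_v,D_v)=\begin{cases}(d_v^{\eps},\ d_v)&\text{if $v$ is uniform,}\\ ((1-\eps^4)d_v^{\eps},\ d_v/(1-3\eps^4))&\text{otherwise,}\end{cases}
\]
and for cluster vertices put $\rho_v=1/2$. Thus $1/2\le\rho_v\le1+o(1)$. Write $\rho(X)=\sum_{u\in X}\rho_u$. For adjacent core vertices $u,v$, let $\chi_v(u)=\exp(-\rho(N(u)\setminus N(v))/d_u)$ if $d_u\ge d_v/2$, and $\chi_v(u)=1$ otherwise. If the core vertex $v$ has $d_v'$ neighbors in clusters, put
\begin{gather*}
\lambda_v=\rho(N(v)),\qquad\lambda_v^+=\lambda_v+d_v'/4,\qquad\Gamma_v=\sum_{\text{core }u\sim v}\rho_u(1-\chi_v(u)),\\
a_v(t)=\exp\big(-\lambda_v^+t+\Gamma_v(t-2/d_v)_+\big).
\end{gather*}
Let $\sigma=\eps^8$ and $T=100\log(1/\sigma)$. Note that $a_v(t)\ge\sigma^{200}$ for $t\le T/d_v$. The next claim provides the extra room mentioned in the introduction.

\begin{claim}\label{cl:room}
Every core vertex $v$ satisfies $\rho_vD_v\int_0^{T/d_v}a_v(t)\,dt\ge1+\sigma$.
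\end{claim}

\begin{proof}
As $\chi_v\ge1/3$, we have $d_v/10\le\lambda_v^+-\Gamma_v\le\lambda_v^+\le(1+o(1))d_v$. Hence
\[
\int_0^\infty a_v(t)\,dt\ge\frac1{\lambda_v^+}+\frac{e^{-3}\Gamma_v}{(\lambda_v^+)^2}\ge\frac1{\lambda_v^+-\Gamma_v/30},
\]
and the part beyond $T/d_v$ is at most $10\sigma^{10}/d_v$. So it suffices to prove
\begin{equation}\label{eq:room}
\lambda_v^+-\Gamma_v/30\le(1-2\sigma)\rho_vD_v.
\end{equation}
A cluster neighbor contributes $3/4$ to the left side, and a core neighbor $u$ contributes $\rho_u(1-(1-\chi_v(u))/30)$. With $h_u=1-|N(u)\cap N(v)|/\max(d_u,d_v)$, we have
\[
(d_u/d_v)^\eps\big(1-(1-\chi_v(u))/30\big)\le1-\eps h_u/4.
\]
Indeed, if $d_u\ge d_v$, then $1-\chi_v(u)\ge h_u/3$ and $\log(d_u/d_v)\le2\ell(1-d_v/d_u)\le2\ell h_u$. If $d_u<d_v$, then either $1-d_u/d_v\ge h_u/2$ and the first factor suffices, or else $d_u>d_v/2$ and $1-\chi_v(u)\ge h_u/6$.

In particular every neighbor contributes at most $d_v^\eps$, which gives \eqref{eq:room} if $v$ is not uniform. Let $X$ be the set of uniform core neighbors with $h_u\le\eps^2$. Every other neighbor contributes at most $(1-\eps^4)d_v^\eps$, so \eqref{eq:room} also holds unless $|X|\ge(1-\eps^2)d_v$. In that case $|N(u)\triangle X|=O(\eps^2d_v)$ for all $u\in X$. Only $O(\eps^3d_v^2)$ edges inside $X$ join vertices with different most common spans. So all but $O(\eps^2d_v)$ vertices of $X$ have the same most common span, and they form a seed in the core. This contradicts maximality.
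\end{proof}

\subsection{The process}

The \emph{grid times} are the numbers $(1+\delta)^j\delta/\Delta$, $j\ge0$, up to the first one exceeding $1$. There are $O(\ell/\delta)$ of them.

In the \emph{initial round} we choose the labels, and give each edge $e$ weight $w_e$ if $e\in H$ and weight $0$ otherwise. Only edges inside clusters will ever be changed. Each cluster vertex receives a uniformly random weight from its list. For a core vertex $v$, we let $E_v$ consist of all its edges, shrink its list to a fixed set $L_v$ of size $k$, and let $\Lambda_v=y_v+L_v$ be its set of possible colors. We also independently choose $\tau_v^\circ\in[0,T/d_v]$ with density proportional to $a_v$, round it up to a grid time $\tau_v$, and put
\[
\alpha_v=(1-\sigma/4)a_v(\tau_v^\circ),\qquad s_v=\lceil(1-\sigma/2)ka_v(\tau_v^\circ)\rceil,\qquad\pi_v=1/s_v.
\]
In a second round we toss some coins, specified below. Then for each grid time, in increasing order, there is a cluster round followed by a core round. A vertex $v$ acts only at its time $\tau_v$, when it \emph{claims} some colors.

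\medskip\noindent\textbf{Cluster rounds.} In Section~\ref{sec:clusters} we give each cluster vertex $v$ a grid time $\tau_v$ and a finite \emph{window} of colors, both determined by the initial round. It claims each color in its window independently, with a probability that is at most $\tau_v/5$. Some disjoint pairs of vertices within a cluster share their time, window and claims. Otherwise the claims are independent.

\medskip\noindent\textbf{Core rounds.} A core vertex $v$ takes a set $S_v$ of $s_v$ colors that are alive at $v$ (as defined below) and were not claimed by a neighbor in an earlier round. It draws a \emph{first pick} and $\ell^2$ \emph{reserve picks} from $S_v$, independently and uniformly. It \emph{clashes} if it has the same first pick as a neighbor which acts in this round and precedes it in a fixed ordering of the vertices. It claims its first pick, and also its reserve picks if it clashes. Finally, it \emph{marks} its first pick, and marks each color of $\Lambda_v\setminus S_v$ independently with probability $\pi_v$.

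\medskip
Whatever has happened before, $v$ marks any given color of $\Lambda_v$ with probability exactly $\pi_v$. For a single color we therefore compute probabilities in the \emph{independent model}, in which the initial round is fixed and all marks, cluster claims and coins are independent.

A color $c\in\Lambda_v$ is \emph{spoiled} at $v$ if a core neighbor marks it at a time at most $\theta_v$, or if a coin tossed for $(v,c)$ says so. Here $\theta_v$ and $\theta_v'$ denote $1/d_v$ and $2/d_v$ rounded up to grid times. The bias of the coin is chosen so that $c$ is unspoiled with probability exactly $\exp(-\lambda_v\theta_v-2\delta)$. The color is \emph{viable} at $v$ if
\begin{enumerate}
\item[(i)] no cluster neighbor claims it at a time at most $\tau_v$;
\item[(ii)] it is unspoiled at $v$, in case $\tau_v>\theta_v$;
\item[(iii)] whenever a core neighbor $u$ with $\tau_u<\tau_v$ marks it, we have $\tau_u>\theta_v'$ and $d_u\ge d_v/2$, and it is spoiled at $u$.
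\end{enumerate}
In (iii) we have $\tau_u>\theta_u$, so $c\notin S_u$ by (ii). Thus a viable color is never the first pick of a neighbor from an earlier round. A viable color is \emph{alive} if a second coin says so, with the bias chosen so that $c$ is alive with probability exactly $\alpha_v$. We check below that both biases exist.

Our analysis uses $\Delta^{O(1)}$ estimates for each vertex and round. Given that all the estimates for earlier rounds hold, each of them holds w.v.h.p.\ and depends only on choices made in the current round within bounded distance of that vertex. By the Lov\'asz local lemma, we can fix the outcomes of the rounds one after another so that all the estimates hold. We call such a run \emph{typical}. We need the following two lemmas.

\begin{lemma}\label{lem:core}
In a typical run all the sets $S_v$ exist, and the core has a proper coloring in which each vertex receives a color it claimed.
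\end{lemma}

\begin{lemma}\label{lem:cluster}
In a typical run, the weights of the edges inside each cluster $Q$ can be chosen so that adjacent vertices of $Q$ have different sums, and the sum at each $v\in Q$ is a color claimed by $v$ but by no neighbor outside $Q$ in the same or an earlier round.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a typical run and apply both lemmas. A core vertex $v$ with color $c$ gets weight $c-y_v\in L_v$. Every sum is now a color claimed by its vertex, and edges inside the core or inside a cluster join different sums. For any other edge, consider an endpoint that acts no earlier than the other one. If it is a core vertex, it acts in a strictly later round. In either case its sum was not claimed by the other endpoint, so the two sums differ.
\end{proof}

\subsection{The core}

We will repeatedly use the martingale form of the Chernoff bound. Expose the choices in a round one at a time, taking core vertices in their fixed order and cluster claims color by color. If $X_i\in[0,2\ell^2]$ is determined by the first $i$ steps, then w.v.h.p.
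\begin{equation}\label{eq:chernoff}
\sum_iX_i\le(1+\delta)\sum_i\EE[X_i\mid\text{earlier steps}]+\delta^{-2}.
\end{equation}
Summed over all rounds, the additive errors total at most $\delta^{-4}$.

Note that $k\pi_v\le1/\delta$. Let $J=(t_1,t_2]$, where each endpoint is $0$ or a grid time. Claim~\ref{cl:room} gives
\begin{equation}\label{eq:time}
\EE[k\pi_v\II(\tau_v\in J)]\le(1-\sigma/3)|J|\rho_vD_v.
\end{equation}
Let $g$ be the indicator of $N(v)$, or of $N(v)\cap N(v')$ for an edge $vv'$, or the function $\chi_v$ extended by zero. Apply Lemma~\ref{lem:tail} with $B_u=-L_u$, $q_u=(1+\delta)k/D_u$ and $g_u=\delta k\pi_ug(u)\II(\tau_u\in J)$. By Lemma~\ref{lem:one}(a) and (b), in a typical run
\begin{equation}\label{eq:hazard}
\sum_{\text{core }u:\ c\in\Lambda_u,\ \tau_u\in J}g(u)\pi_u\le|J|\sum_{\text{core }u}g(u)\rho_u+\delta\qquad\text{for all }c\in\RR.
\end{equation}
In particular, no core neighbor of $v$ marks $c$ by time $\theta_v$ with probability at least $\exp(-\lambda_v\theta_v-2\delta)$, so the first coin exists. The next claim shows that the second does too.

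\begin{claim}
In the independent model, each $c\in\Lambda_v$ is viable with probability at least $\alpha_v$.
\end{claim}

\begin{proof}
Condition (i) is independent of the others and has probability at least $\exp(-d_v'\tau_v/4)$. Let $\mathcal E$ be the event that (ii) holds and no core neighbor $u$ with $\tau_u<\tau_v$ and $\tau_u\le\theta_v'$ marks $c$. By \eqref{eq:hazard}, it has probability at least $\exp(-\lambda_v\min(\tau_v,\theta_v')-4\delta)$.

Suppose that $\tau_v>\theta_v'$, and let $u$ be a core neighbor with $c\in\Lambda_u$ and $d_u\ge d_v/2$. Conditioning on $\mathcal E$ affects whether $c$ is spoiled at $u$ only by excluding marks from $N(u)\cap N(v)$. So $c$ is unspoiled at $u$ with conditional probability at most
\[
\exp(-\lambda_u\theta_u-2\delta)\exp\big(\rho(N(u)\cap N(v))\theta_u+2\delta\big)\le\chi_v(u).
\]
These events are independent of the marks made after $\theta_v'$. By Jensen's inequality and \eqref{eq:hazard} with $g=\chi_v$, condition (iii) holds given $\mathcal E$ with probability at least $\exp(-(\lambda_v-\Gamma_v)(\tau_v-\theta_v')-2\delta)$. In all cases, $c$ is viable with probability at least $(1-O(\delta T))a_v(\tau_v^\circ)\ge\alpha_v$.
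\end{proof}

\begin{claim}\label{cl:alive}
For each core vertex $v$, fix $\Delta^{O(1)}$ sets $I\subseteq\RR$ determined by the initial round. In a typical run, each of them contains $\alpha_v|\Lambda_v\cap I|\pm k^{2/3}$ colors alive at $v$.
\end{claim}

\begin{proof}
For $c\in\Lambda_v\cap I$, let $Z_c$ be the probability in the independent model that $c$ is alive at $v$, given the marks, cluster claims and coins exposed so far. Put $\theta=k^{-1/2}$ and $\phi(z)=\pm z-8\theta z^2$. We show that $\exp(\theta\sum_c\phi(Z_c))$ is a supermartingale within each round.

Consider the step of a core vertex $u$. For any reals $b_c$, the definition of its marks gives
\[
\EE\exp\Big(\sum_{c\in\Lambda_u}b_c\II(u\text{ marks }c)\Big)\le\exp\Big(\pi_u\sum_{c\in\Lambda_u}(e^{b_c}-1)\Big).
\]
If the two possible new values of $Z_c$ differ by $j_c$, then those of $\theta\phi(Z_c)$ differ by some $b_c$ with $|b_c|\le2\theta|j_c|$. The expected change in $\theta\phi(Z_c)$ is $-8\theta^2\pi_u(1-\pi_u)j_c^2\le-\pi_ub_c^2$. As $e^b-1-b\le b^2$ for $|b|\le1$, the supermartingale inequality follows. A single coin or cluster claim is handled in the same way, using its less likely outcome in place of a mark.

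So w.v.h.p.\ $\sum_cZ_c$ changes by at most $8\theta k+\ell^2/\theta$ in a round. Over all rounds, this totals at most $k^{2/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We use induction on the rounds. Suppose that the sets $S_v$ exist for the current round. By \eqref{eq:hazard}, the expected number of picks made in this round by neighbors of $v$ that fall in $S_v$ is $O(\ell^2\delta Ts_v)$. So w.v.h.p.\ there are at most $\sqrt\delta s_v$ of them, and then w.v.h.p.\ some reserve pick of $v$ avoids them all. Give $v$ this color if it clashes, and its first pick otherwise. The coloring remains proper.

The same bound shows that $v$ clashes with probability at most $\sqrt\delta$ given the earlier steps. So in a typical run, given the earlier steps,
\begin{equation}\label{eq:claimprob}
v\text{ claims }c\text{ with probability at most }(1+\delta^{1/3})\pi_v\II(c\in S_v),
\end{equation}
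and claims it as a reserve pick with probability at most $\delta^{1/3}\pi_v\II(c\in S_v)$.

Now let $v$ act in the next core round. By \eqref{eq:chernoff} and \eqref{eq:hazard}, its neighbors have claimed $O(\delta^{1/3}Tk)$ colors of $\Lambda_v$ as reserve picks. No other color claimed by a neighbor is alive at $v$. By Claim~\ref{cl:alive}, at least $\alpha_vk-k^{2/3}-O(\delta^{1/3}Tk)\ge s_v$ colors are available for $S_v$.
\end{proof}

\section{The clusters}\label{sec:clusters}

In this section we specify the times and windows, and prove Lemma~\ref{lem:cluster}. Fix a cluster $Q$ with seed $Q_0$, scale so that its unit is $1$, and put $n=|Q|$, so that $k_0/2\le n\le2\Delta$. Let $W$ be the set of vertices outside $Q$ with at least $(1-\omega)|Q_0|$ neighbors in $Q_0$. Counting the edges leaving $Q_0$ gives $|W|+|Q\setminus Q_0|\le2\eps n$. Let $e_v=|N(v)\setminus Q|$. A vertex of $Q_0$ has $e_v\le\eps n$, at most $3\eps n$ non-neighbors in $Q$, and at most $\eps n$ non-unit edges inside $Q$. For an exceptional vertex, these three bounds are $2\gamma n$, $2\omega n$ and $2\gamma n$.

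An edge inside $Q$ is \emph{free} if its span is an integer at most $K$. All other edges meeting $Q$ are \emph{rigid}, and we keep their weights. The \emph{center} $z_v$ is the sum that $v$ would have if each free edge $e$ had weight $w_e/2$. Let $m_v$ be $n-1$ minus the number of free edges at $v$. Then $m_v\le3\gamma n$, and $m_v\le4\eps n$ on $Q_0$.

The sums attainable at $v$ lie in one coset of $\ZZ$, and we only consider colors for $v$ in that coset. A \emph{segment} is a set of consecutive points of a coset. To simplify notation, translate each of the cosets that occur onto $\ZZ$, in such a way that centers from different cosets are more than $10n$ apart. From now on colors are integers and $z_v\in\frac12\ZZ$.

\subsection{Realizing prescribed sums}

\begin{lemma}\label{lem:realize}
Give each $v\in Q$ a color $z_v+t_v$. Suppose that, for both choices of sign, the numbers $x_v=\pm t_v+m_v/2+k$ satisfy
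\begin{equation}\label{eq:major}
\sum_{v\in Q}(x_v-n/2+s)_+\le s^2/2\qquad\text{for all }0\le s\le n/2.
\end{equation}
Let $f_v$ be the total weight that the free edges at $v$ must carry to produce this color. If $\sum f_v$ is even, then some choice of weights on the free edges produces all these colors.
\end{lemma}

\begin{proof}
Taking $s=0$ gives $|t_v|\le n/2$, so $t_v'=t_v/(1-k/n)$ is within $k-1/2$ of $t_v$. Let $\psi(j)=s(n-s)/2$ with $s=\min(j,n/2)$. By \eqref{eq:major}, any $j$ of the $x_v$ sum to at most $\psi(j)$. Also $\psi(i)+\psi(j)\le n(i+j)/2-ij$ when $i+j\le n$. So for disjoint $X,Y\subseteq Q$,
\[
\sum_{v\in X}t_v'-\sum_{v\in Y}t_v'\le\frac12\sum_{v\in X\cup Y}(n-1-m_v)-|X||Y|.
\]
It follows that $\sum_vh_vt_v'\le\frac12\sum_{uv\text{ free}}|h_u+h_v|$ for all $h\in\{0,\pm1\}^Q$. Applying this to $\II(h>a)-\II(h<-a)$ and integrating over $a>0$ extends it to all $h\in\RR^Q$. By the separation theorem, there are $\phi_e\in[-\frac12,\frac12]$ on the free edges with $t_v'=\sum_{e\ni v}\phi_e$. The numbers $p_e=\frac12+(1-k/n)\phi_e/w_e$ lie in $[\frac k{2n},1-\frac k{2n}]$ and satisfy $\sum_{e\ni v}w_ep_e=f_v$.

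The Beck--Fiala rounding argument \cite{BF} shows that if all columns of a matrix have $\ell_1$-norm at most $b$, then any vector with entries in $[0,1]$ can be rounded to a $0/1$ vector while changing each coordinate of its image by at most $b$. Apply this to the non-unit free edges, with $b=2K$. It remains to find an $f'$-factor in the graph $U$ of unit edges inside $Q$, where $\sum f'_v$ is even and $f_v'$ is within $2K$ of $\sum_{e\in U,\,e\ni v}p_e$.

By Tutte's theorem \cite{Tu}, this exists if, for all disjoint $X,Y\subseteq Q$, the quantity $f'(X)-f'(Y)+\sum_{v\in Y}d_{U-X}(v)$ is at least the number of components $R$ of $U-X-Y$ with $f'(R)+e_U(R,Y)$ odd. Let $j=|X|+|Y|$. As $U$ has minimum degree at least $0.99n$, the quantity is at least
\[
\frac k{2n}\big(0.99nj-2|X||Y|\big)-2Kj\ge2j.
\]
The number of such components is $0$ if $j=0$, at most $1$ if $j\le n/2$, and at most $n/2$ otherwise.
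\end{proof}

To verify \eqref{eq:major} we use the following inequality. If $j$ is an integer, $0\le g\le j\le n$ and $y\le n$, then
\begin{equation}\label{eq:lower}
\sum_{i\ge1}\big(y-i-g\II(i\le j)\big)_+\le\tfrac12\big(y-gj/(2n)\big)_+^2.
\end{equation}
Indeed, comparison with an integral bounds the sum by $(y-g)_+^2/2$ if $y\le j$, and by $y^2/2-gj/2$ otherwise.

\subsection{Special and normal vertices}

Let $M$ be a median center and put $A_v=|z_v-M|$. Split $Q$ into an upper and a lower \emph{side}, with sizes differing by at most one, so that $z_v\ge M$ on the first and $z_v\le M$ on the second. A color is on the upper side if it exceeds $M$, and on the lower side otherwise. The cluster is \emph{spread} if more than $\eta n$ vertices have $A_v\ge\eta n$, and \emph{concentrated} otherwise.

In both cases we will call $o(n)$ vertices \emph{special}, including all exceptional vertices and one \emph{parity vertex}. The others are \emph{normal}. The window of a special vertex is a segment of between $n/2000$ and $n$ colors, each claimed with probability $\ell^3/n$. The window of a normal vertex $v$ consists of the colors within $n$ of $z_v$, each claimed with probability $P/n$. The time $\tau_v$ is five times this probability, rounded up to a grid time. A color is \emph{forbidden} for $v$ if a neighbor outside $Q$ claims it in the round of $v$ or earlier.

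\begin{claim}\label{cl:forbidden}
In a typical run, for each $v\in Q$ and each segment $I$ within distance $n$ of $z_v$, the neighbors of $v$ outside $Q$ make $O(e_v\tau_v|I|+k^2)$ claims in $I$ up to and including the round of $v$.
\end{claim}

\begin{proof}
As $e_v\tau_v\le k$, we may assume $|I|\ge k$. For each $i\le k$, apply Lemmas~\ref{lem:tail} and~\ref{lem:one}(a) to the core neighbors $u$, with $g_u=\delta k\pi_u\II(\tau_u\le t)$ for each grid time $t$, and with $B_u$ equal to $\{1,\dots,|I|\}$ minus the $i$th element of $L_u$. Summing over $i$ and using \eqref{eq:time} gives
\[
\sum_{\text{core }u\sim v,\ \tau_u\le\tau_v}\pi_u|\Lambda_u\cap I|\le2e_v\tau_v|I|+\delta^{-3}.
\]
Each relevant cluster neighbor claims each color with probability at most $\tau_v$. Now use \eqref{eq:chernoff} and \eqref{eq:claimprob}.
\end{proof}

So the window of a special vertex contains $O(\gamma\ell^3n)=o(n)$ forbidden colors, and that of a normal vertex contains $O(P\eps n)$.

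In the rounds in which $Q$ acts, we expose the claims of other clusters first. We color the special vertices one at a time, treating a pair with shared claims as one vertex. Each has $\Omega(n)$ colors in its window that are neither forbidden nor already used, so w.v.h.p.\ it claims one, which we assign to it. The parity vertex is assigned two such colors, of opposite parity. At the end it keeps the one for which $\sum f_v$ is even. It remains to give the normal vertices distinct unused colors, claimed by them and not forbidden, so that \eqref{eq:major} holds.

\subsection{Spread clusters}

Here only the exceptional vertices and the parity vertex are special, with windows $[z_v,z_v+n/100]$. By symmetry, assume that at least $\eta n/2$ centers are at least $M+\eta n$. Number the normal vertices $1,2,\dots$ in decreasing order of center, and put
\[
g_i=\min\big((z_i-M)_+,\eta^2n\big),\qquad c_i=z_i-g_i+(1+\eta^4)(n/2-i)+\eta^3n/20.
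\]
Then $c_i-c_{i+1}\ge1+\eta^4$. In increasing order of $c_i$, we give vertex $i$ a color in $[c_i,c_i+\eta^4n]$. Earlier normal vertices have used at most $\eta^4n/(1+\eta^4)$ of these colors. So at least $\eta^8n/3$ are neither used nor forbidden, and w.v.h.p.\ vertex $i$ claims one of them.

With the plus sign we have $x_i\le n/2-i-g_i+\eta^3n/20+O(\eta^4n)$, and $g_i=\eta^2n$ for $i\le\eta n/4$. By \eqref{eq:lower}, the normal vertices contribute at most $(s-\eta^3n/30)_+^2/2$ to \eqref{eq:major}. With the minus sign we have $x_i\le i-n/2+g_i-\eta^3n/20+O(\eta^4n)$, so those with $g_i=0$ obey the same bound. Those with $g_i>0$ have $i\le n/2$ and contribute $O(\eta^4n^2)$. With either sign, the special vertices contribute $O(\eps n^2)$. These last two contributions vanish unless $s\ge0.48n$, and then the room to spare is $\Omega(\eta^3n^2)$. Hence \eqref{eq:major} holds.

\subsection{Concentrated clusters}

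Now the vertices must use almost all the colors of a segment of length about $n$. We have to pay for missing edges, rigid edges and colors lost to $W$. Missing edges are paid for by letting nonadjacent vertices share colors. The other two losses are paid for by the spread that rigid edges force on the centers.

\subsubsection{The windows}

Let $E_v$ be the set of rigid edges at $v$. Let $r_v$ be the sum over $e\in E_v$ of $\min(w_e,K)$ if $w_e$ is an integer, and of $K$ otherwise. Then $e_v\le r_v$, and $v$ has at most $r_v/K$ rigid edges inside $Q$. Put $b_v=\min(\xi r_v,\sqrt\gamma n)$. We call $v$
\begin{itemize}
\item an \emph{outlier} if $A_v\ge0.48n$;
\item \emph{erratic} if at least $k$ edges of $E_v$ have non-integer span;
\item \emph{unlucky} if $r_v\ge k^3$ and $A_v<b_v$;
\item \emph{quiet} if $A_v\le\sqrt\eta n$ and $e_v\le\sqrt\eta n$.
\end{itemize}
At most $2\eta n$ vertices are not quiet. Let $F$ be the graph of nonadjacent pairs in $Q$ with at least one quiet member, and let $m_v'$ be the degree of $v$ in $F$. The number of rigid edges inside $Q$ at $v$ is $o(b_v)$, and if $v$ is not quiet then $2\eta n=o(A_v+b_v)$. Hence
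\begin{equation}\label{eq:m}
m_v\le m_v'+o(A_v+b_v).
\end{equation}
The graph $F$ has maximum degree at most $2\omega n$, so it has a matching with exactly $\lceil e(F)/(4\omega n)\rceil$ edges. Those that contain no outlier are our \emph{pairs}. Let $\nu$ be the number of pairs plus the number of outliers. As $e(F)\le4\eps n^2$, we have
\begin{equation}\label{eq:nu}
\nu\le2\eta n,\qquad\sum_vm_v'\le8\omega n\nu.
\end{equation}

\begin{claim}\label{cl:centers}
In a typical run the following hold.
\begin{enumerate}
\item[(a)] At most $n/2$ vertices have $A_v<k_0/10$.
\item[(b)] At most $6\nu+k$ vertices are erratic.
\item[(c)] At most $4\xi n$ vertices are unlucky, and $\sum_{v\text{ unlucky}}b_v\le3\xi\sum_{v\in Q}b_v+O(\sqrt\gamma n\nu+kn)$.
\end{enumerate}
\end{claim}

\begin{proof}
Given the labels, the centers before translation are independent, and each is uniform on $k_0$ values. So (a) follows from the Chernoff bound, applied to the $\Delta^{O(1)}$ relevant translates of $\frac12\ZZ\cap[-k_0/10,k_0/10]$.

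For the rest, condition on the vertex weights. By Lemmas~\ref{lem:tail} and~\ref{lem:one}(c), the coset of $M$ accounts for at most $5/6$ of the erratic vertices, plus $\delta^{-2}$. The others are outliers, which gives (b). If $v$ is not erratic and $r_v\ge k^3$, then Lemma~\ref{lem:one}(d) gives
\begin{equation}\label{eq:disp}
p_v(I)\le a/r_v+5\delta\qquad\text{for all intervals $I$ of length $a$}.
\end{equation}
Apply Lemma~\ref{lem:tail} to these vertices, with $B_v=y_v-z_v+(\frac12\ZZ\cap[-b_v,b_v])$, computed before translation so that it does not depend on the labels. Take $q_v=2\xi+5\delta$, and first $g_v=1$, then $g_v=b_v/n$. Together with (b), this gives (c).
\end{proof}

Consider the $(j\lceil\omega^2n\rceil)$th largest of the numbers $A_v$, for $j=1,\dots,2\ell+2$. These all lie in $[k_0/10,\eta n]$, so two consecutive ones are within a factor $2$. Hence there is $Z\in[k_0/10,\eta n]$ such that $o(\omega n)$ vertices have $A_v>Z$, and at least $\omega^2n$ have $Z/2\le A_v\le Z$. Put
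\[
\mu=\lfloor10^{-5}\gamma\omega^2Z\rfloor\ge k^4.
\]
The special vertices are those that are exceptional, paired or unlucky, those with $A_v>Z$ or $m_v'>\nu/\omega^2$, and one further vertex, which is the parity vertex. There are $o(\omega n)$ of them, and only $O(\omega^3n)$ have $A_v\le Z$. So one side, which we call \emph{strong}, has at least $\omega^2n/3$ normal vertices with $A_v\ge Z/2$. Every normal vertex is quiet and satisfies
\begin{equation}\label{eq:normal}
e_v\le r_v\le Z/\xi,\qquad m_v\le m_v'+o(\mu).
\end{equation}

A special vertex is \emph{plain} if it is not an outlier, paired or unlucky. The \emph{rich} side is a side on which the sum of $b_v$ over plain vertices is largest. The \emph{leader} of a pair is a member with the larger $A_v$, and the other member shares its window and claims. Each special window is given by a range for the distance from $z_v$, and a direction:
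\begin{itemize}
\item for an outlier, $[0.03n,0.04n]$, in the direction of its own side;
\item for a plain vertex or a leader, $[0.005n,0.01n]$, in the direction of its own side;
\item for an unpaired unlucky vertex, $[0.001n,0.002n]$, in the direction of the rich side.
\end{itemize}
The colors of outliers are then at least $0.51n$ from $M$, and those of the other special vertices are within $0.49n$ of $M$.

\subsubsection{The lost colors}

The next claim says that $W$ spreads the centers faster than it uses up colors.

\begin{claim}\label{cl:W}
In a typical run there is $r_*$ with $0\le r_*\le\min(3Z,4\eps n)$ such that, on each side and for all $a\le n$:
\begin{enumerate}
\item[(a)] if $j$ vertices of this side have $A_v\le a$, then $a\ge r_*(j/n-O(\sqrt\omega))$;
\item[(b)] the vertices of $W$ claim at most $(1-\gamma/4)r_*a/n+O(\delta r_*+k^3)$ colors of this side within distance $a$ of $M$.
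\end{enumerate}
\end{claim}

\begin{proof}
Let $I$ be a segment within distance $n$ of $M$, where we may assume $|I|\ge k$. By \eqref{eq:claimprob} and Claim~\ref{cl:alive}, a core vertex $u\in W$ claims at most $(1+\sigma)|\Lambda_u\cap I|/k+2\delta$ colors of $I$ in conditional expectation. Applying Lemmas~\ref{lem:tail} and~\ref{lem:one}(a) to each list index, as in Claim~\ref{cl:forbidden}, gives
\[
\sum_{\text{core }u\in W}|\Lambda_u\cap I|/k\le(1+3\delta)\sum_{\text{core }u\in W}|I|/d_u+\delta^{-2}.
\]
If $u\in W$ lies in a cluster, that cluster has size at least $n/(4\gamma)$, and at least $n/(2\eps)$ unless $u$ is exceptional. So $u$ claims each color with probability at most $1/(2n)$. Let $\phi$ be the fraction of the vertices of $W$ that lie in clusters or have degree above $(1+\gamma)|Q_0|$. By \eqref{eq:chernoff}, the number of colors of $I$ claimed by $W$ is at most
\[
(1+3\omega-\gamma\phi/2)|W||I|/n+O(\delta|W|+k).
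\]
If $|W|<2k^3$, take $r_*=0$. Otherwise take $r_*=|W|/(1-\gamma(1-\phi)/2+2\sqrt\omega)$. In both cases (b) follows.

For (a), suppose $|W|\ge2k^3$. The remaining $(1-\phi)|W|$ vertices of $W$ are not exceptional, so each has more than $\gamma|Q_0|$ non-unit edges to $Q_0$. Thus, if $v\in Q_0$ has $h_v|W|$ non-unit edges to $W$, the average of $h_v$ is at least $\gamma(1-\phi)$. Let $X$ consist of the non-erratic vertices of $Q_0$ with at least $(1-\sqrt\omega)|W|$ neighbors in $W$. Then $|Q\setminus X|=O(\sqrt\omega n)$. A non-unit edge contributes at least $2$ to $r_v$, so for $v\in X$,
\[
\frac{|W|}{r_v}\le\frac1{1-\sqrt\omega+h_v}\le1-h_v/2+2\sqrt\omega.
\]
Therefore $\sum_{v\in X}1/r_v\le n/r_*$. By Lemma~\ref{lem:tail} and \eqref{eq:disp}, an interval of length $a$ with endpoint $M$ contains at most $an/r_*+O(\delta n)$ centers of $X$. This gives (a), and taking $a=Z$ shows that $r_*\le3Z$.
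\end{proof}

Let $I_0$ be the set of colors within $0.6n$ of $M$. A color in $I_0$ is \emph{awkward} if it is forbidden for at least $\beta n/10$ normal vertices, and \emph{blocked} if it is forbidden for all but at most $\omega n/8$ of them.

\begin{claim}\label{cl:awkward}
In a typical run there are at most $\sqrt\eps n$ awkward colors, and each segment of length $O(\zeta n)$ contains $o(\mu)$ of them. Only $o(\mu)$ blocked colors are claimed by no vertex of $W$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:forbidden} and \eqref{eq:normal}, the first two counts are $O(P\eps n/\beta)$ and $O((P\zeta Z/\xi+k^2)/\beta)$.

For $u\notin Q$, let $\kappa_un$ be its number of normal neighbors in $Q$. The \emph{load} of a color is the sum of $\kappa_u$ over the $u\notin Q$ that have claimed it so far. We follow it through the round of the normal vertices. By Claim~\ref{cl:forbidden}, the total load on $I_0$ is $O(PZ/\xi)$, so $O(PZ/(\xi\omega))$ colors of $I_0$ ever reach load $\omega/4$. For any one color, the conditional expectations of the increments of its load sum to $O(P\eps)$. This follows by averaging \eqref{eq:hazard} over the normal vertices and using \eqref{eq:claimprob}, together with the bound on cluster claim probabilities. So by \eqref{eq:chernoff}, the total load added to colors of $I_0$ that already have load at least $\omega/4$ is
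\[
O\big(P^2\eps Z/(\xi\omega)+k\big)=o(\omega\mu).
\]

Call a pair in another cluster \emph{large} if it has a quiet member $u$ with $\kappa_u>\omega/8$. There are $O(Z/(\xi\omega))$ large pairs, and each lies in a cluster of size at least $\omega n/(8\sqrt\eta)$. By \eqref{eq:chernoff}, they claim $O(\ell^3\sqrt\eta Z/(\xi\omega^2)+k)=o(\mu)$ colors of $I_0$.

Finally, consider a blocked color claimed neither by $W$ nor by a large pair. Its load reaches $1-\omega/4$ in steps of size at most $1-7\omega/8$. So it receives at least $3\omega/8$ after first reaching $\omega/4$. There are therefore $o(\mu)$ such colors.
\end{proof}

\subsubsection{Coloring the normal vertices}

Give the strong side a \emph{quota} of $\lfloor(n-\nu+1)/2\rfloor+\mu$ colors, and give the other side the quota that makes the total $n-\nu+1$. We discard some colors of $I_0$, but never one assigned to a special vertex. If $\mu+\nu\ge\eps^{1/4}n$, discard all awkward colors. Otherwise discard the blocked colors, and the awkward colors whose distance from $M$ is within $2\zeta n$ of the quota of their side.

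Fill each quota with the undiscarded colors of that side nearest to $M$, and give these \emph{positions} $p=1,2,\dots$ counting away from $M$. The colors of both quotas form the \emph{palette}. By Claims~\ref{cl:W}(b) and~\ref{cl:awkward}, the color $c$ in position $p$ satisfies
\begin{equation}\label{eq:position}
|c-M|\le p+(1-\gamma/4)r_*p/n+O(\sqrt\eps r_*)+o(\mu+\nu).
\end{equation}
The palette contains the colors of all special vertices other than outliers. The number of its other colors equals the number of normal vertices.

Each awkward color among these is not blocked. So w.v.h.p.\ we can assign them one at a time to distinct normal vertices that claim them and for which they are not forbidden. We call these vertices \emph{fillers}.

Call a normal vertex \emph{heavy} if $m_v'>\nu/100+\gamma A_v/100$. By \eqref{eq:nu} there are $O(\omega n)$ heavy vertices. List the remaining normal vertices in this order: the upper non-heavy ones by decreasing $A_v$, the upper heavy ones, the lower heavy ones, and the lower non-heavy ones by increasing $A_v$. List the remaining palette colors in decreasing order. Cut both lists at the same places into blocks of size between $\beta n$ and $2\beta n$.

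In a block of size $b$, join each vertex to the colors not forbidden for it. This bipartite graph has minimum degree at least $0.9b$, and the claims on its edges have not yet been examined. If the claimed edges contain no perfect matching, then by Hall's theorem some $j\le(b+1)/2$ vertices in one part have all their claimed edges going to some $j-1$ vertices of the other. This has probability at most $2\sum_{j\ge1}b^{2j}e^{-0.4\beta Pj}$. So w.v.h.p.\ each block has a perfect matching of claimed edges, and we use these matchings to finish the coloring.

Plain vertices use colors on their own side, so the numbers of upper vertices and upper colors in the two lists differ by $O(\xi n)$. Hence only $O(\beta n)$ matched vertices get a color on the wrong side. These, and the heavy matched vertices, have positions $O(\omega n)$. Call all other matched vertices \emph{standard}. For a standard vertex $v$ in position $p$, at least $p-O(\omega n)$ vertices $u$ of its side have $A_u\le A_v$. So Claim~\ref{cl:W}(a) gives
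\begin{equation}\label{eq:standard}
A_v\ge r_*\big(p/n-O(\sqrt\omega)\big).
\end{equation}

\subsubsection{Verifying the degree condition}

We are now ready to finish the proof of Lemma~\ref{lem:cluster}, and with it that of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
The only vertices of $Q$ that share a color are the pairs, which are nonadjacent. By Lemma~\ref{lem:realize}, it remains to check \eqref{eq:major} for a concentrated cluster. Fix a side, and use the plus sign if it is the upper side and the minus sign otherwise. By \eqref{eq:normal}, \eqref{eq:position} and \eqref{eq:standard}, a standard vertex in position $p$ on this side has
\[
x_v\le p+h-\gamma A_v/5,\qquad\text{where }0\le h=\nu/200+O(\sqrt\omega r_*)+o(\mu+\nu).
\]
We have $\gamma A_v/5\ge g$ for the standard vertices in the outermost $j$ positions, with
\[
(g,j)=(\gamma r_*/25,\ \lfloor n/5\rfloor).
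\]
If the side is strong and $Z\ge200\nu/(\gamma\omega^2)$, then no normal vertex with $A_v\ge Z/2$ is heavy, so we may instead take
\[
(g,j)=(\gamma Z/10,\ \lfloor\omega^2n/4\rfloor).
\]
Take the available choice with larger $gj$. Put $V(p)=p+h-g$ in the outermost $j$ positions and $V(p)=p+h$ elsewhere, so that $x_v\le V(p)$ for standard vertices. By \eqref{eq:lower},
\begin{equation}\label{eq:ideal}
\sum_p(V(p)-n/2+s)_+\le\tfrac12(s-\Theta)_+^2,\qquad\text{where }\Theta=0.49\nu+\gamma r_*/1000+\mu/2.
\end{equation}
To see this, note that the quota is $n/2-\nu/2\pm\mu+O(1)$ and that $gj/(2n)\ge\gamma r_*/300$. This suffices on the side that is not strong. On the strong side, either the second choice is available and $gj/(2n)\ge1000\mu$, or else $\mu\le\nu/500$.

For $s\ge\Theta$, inequality \eqref{eq:ideal} leaves $s\Theta/2$ to spare. We now bound the amount by which the other vertices make the sum in \eqref{eq:major} exceed the one in \eqref{eq:ideal}. We will use that $\omega nr_*$, $\beta nZ$, $\sqrt\gamma n\nu$ and $\sum m_v'$ are all $o(n\Theta)$.

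\smallskip\noindent\emph{Fillers with colors on this side.} These exist only if $\mu+\nu<\eps^{1/4}n$, in which case $\Theta+Z+\nu/\omega^2=o(\zeta n)$. By the discarding rule, a filler has $x_v\le n/2-\zeta n$, so it contributes only if $s\ge\zeta n$. Also $x_v\le V(p)+O(Z+\nu/\omega^2)$. There are at most $\sqrt\eps n$ fillers, so their total excess is $o(\zeta n\Theta)=o(s\Theta)$.

\smallskip
All the vertices considered below have $x_v\le0.495n$. They contribute only when $s\ge0.005n$, and then $s\ge\Theta$ and an excess of $o(n\Theta)$ is negligible.

\smallskip\noindent\emph{Other non-standard normal vertices with colors on this side.} The $O(\omega n)$ heavy ones have $x_v\le V(p)+O(r_*)+o(\mu+\nu)+m_v'$ if they belong to this side. The $O(\beta n)$ vertices from the other side satisfy the same bound with $Z$ added. The total excess is $o(n\Theta)$.

\smallskip\noindent\emph{Vertices with colors on the other side.} The special ones have $x_v<0$. A normal one with color $c$ has $x_v\le Z+m_v/2+k-|c-M|$. This is positive for only $O(\eta n)$ vertices, which contribute $O(\eta nZ)+\sum m_v'=o(n\Theta)$.

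\smallskip\noindent\emph{Outliers and pairs.} The non-leader of a pair has $A_v\le\sqrt\eta n$, so $x_v\le V(p)+O(\sqrt\gamma n)$. These vertices have total excess $o(n\Theta)$. Outliers and leaders have $x_v\le0.041n$. They contribute at most $0.041n\nu$, and only when $s\ge0.459n$. In that range this is less than $s\Theta/4$.

\smallskip\noindent\emph{Plain vertices and unpaired unlucky vertices.} A plain vertex has $b_v\le A_v+k^3$, and if it is in one of the outermost $j$ positions then $g=o(A_v)$. So by \eqref{eq:m} and \eqref{eq:position}, those with colors on this side satisfy
\[
x_v\le V(p)+O(r_*)+o(\mu+\nu)+m_v'+\begin{cases}-b_v/2&\text{if $v$ is plain,}\\2b_v&\text{if $v$ is unlucky.}\end{cases}
\]
Apart from the last term, the total excess is $o(n\Theta)$. The unlucky vertices have $x_v\le0.003n$, so they contribute only if this is the rich side and $s\ge0.497n$. Plain vertices on this side have $x_v\ge0.005n$, so in that range each of them saves the full amount $b_v/2$. As the side is rich, the total saving is at least $\frac14\sum_{v\text{ plain}}b_v$. On the other hand, the normal vertices, outliers and paired vertices add at most $nZ+2\sqrt\gamma n\nu$ to $\sum_{v\in Q}b_v$. So Claim~\ref{cl:centers}(c) gives
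\[
\sum_{v\text{ unlucky}}b_v\le4\xi\sum_{v\text{ plain}}b_v+o(n\Theta),
\]
and the saving covers the unlucky vertices up to $o(n\Theta)$.

\smallskip
Whenever there is any excess, it is therefore less than the spare $s\Theta/2$. This proves \eqref{eq:major}.
\end{proof}

\end{document}
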